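\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{(\mathrm{A}_d)}
\newcommand{\Bd}{(\mathrm{B}_d)}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}

\title[Hereditary EI category algebras]{A short proof of the characterisation of hereditary EI category algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lackmann and Li determined which EI categories with the finite factorisation property have a hereditary category algebra over a semisimple commutative ring. We give a short, self-contained proof of their theorem. Each necessary condition is read off from a dual basis of one explicit submodule of a free module. Sufficiency needs only a geometric series and averaging over finite groups. We also recover their bound for higher global dimension.
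\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A small category is an \emph{EI category} if all its endomorphisms are invertible. Groups, posets and path categories of acyclic quivers are examples, as are the orbit categories of finite subgroups used in equivariant topology. A basic question about such a category is whether its category algebra is hereditary.

For groups the answer is due to Dicks \cite{dicks}. For finite EI categories it is due to Li \cite{li}, and Wang \cite[Example~5.5]{wang} obtained it again from a study of Gorenstein triangular matrix rings. Lackmann and Li \cite{LL} then treated infinite EI categories, assuming only that morphisms factor into finitely many unfactorisable ones, and applied the result to transporter, orbit and Quillen categories. Theirs is the only proof we know in this generality. The purpose of this note is to give a simpler one.

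\subsection{Main results and strategies}
We prove the characterisation in the form stated in \cite[Subsection~1.2]{LL}. All terms are defined in Section~\ref{preliminaries}.

\begin{theoA}[Lackmann--Li]\label{main}
Suppose that $\CC$ is an EI category with the finite factorisation property and that $k$ is a semisimple commutative ring. Then $k\CC$ is left hereditary exactly when
\begin{enumerate}
\item every automorphism group $G_x$ has a hereditary group ring $kG_x$,
\item the unique factorisation property holds in $\CC$, and
\item the biset stabilisers satisfy $\Ad$ and $\Bd$.
\end{enumerate}
\end{theoA}

The larger simplification is in the necessity direction. In \cite{LL}, a chain of eight lemmas reduces the problem to categories with two objects, describes their projective modules, and derives a flatness and a projectivity condition on bimodules. Two more lemmas translate these into $\Ad$ and $\Bd$, and unique factorisation needs a further result on intersections of cyclic left ideals. We use none of these intermediate statements. For each condition we write down a submodule of a free module and choose a dual basis for it:
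\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
condition & generators of the submodule\\ \hline
$kG_x$ hereditary & the elements of a submodule of a free $kG_x$-module\\
$\Ad$ & one vector $(g_1-e_x,\dots,g_n-e_x)$, where $\alpha g_i=\alpha$\\
$\Bd$ & a morphism $\alpha$ and all $g-e_x$ with $g\in G_x$\\
unique factorisation & two unfactorisable morphisms $\alpha$, $\alpha'$
\end{tabular}
\end{center}
Here $e_x$ is the identity of the source $x$ of $\alpha$. In the two middle rows, a single coordinate yields an invariant element of a group ring with coefficient sum $1$, and this forces the relevant group to be finite of invertible order.

For sufficiency we keep the strategy of \cite{LL}, including their use of Maschke's theorem and of filtered colimits. It rests on a short exact sequence, which they obtain by extending the relative differential forms of Cuntz and Quillen \cite{CQ} to rings with approximate unit and applying them to free tensor categories. We check exactness directly, by inverting $1-\theta$ for a locally nilpotent operator $\theta$. The same sequence gives the general bound of \cite[Subsection~1.2]{LL}, whose hypotheses are recalled in Subsection~\ref{bounded}.

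\begin{theoA}[Lackmann--Li]\label{gldim}
Suppose that $\CC$ is an EI category with the finite and the unique factorisation property, $k$ is a commutative ring, and $N\ge1$. If every $kG_x$ has global dimension at most $N$, and $(\mathrm{A}_N)$, $(\mathrm{B}_N)$ and $(\mathrm{BP})$ hold, then $k\CC$ has left global dimension at most $N$.
\end{theoA}

Several other ingredients have earlier sources. The exact sequence is the familiar standard resolution over a tensor algebra; see \cite[\S1]{CB} for a direct treatment in the case of quivers. Detecting finite subgroups of invertible order by the augmentation is a classical device for group rings; compare \cite{connell}. The necessity of (1) is a case of a general fact about hereditary linear categories \cite[Theorem~3.1]{BC}. Finally, the left ideal generated by $\alpha$ and $\alpha'$, the comparison of factorisations inside a tensor product, and the vector with entries $g_i-e_x$ all occur in \cite[Subsections~3.2 and~4.3]{LL}. Our contribution is the direct passage from dual bases to the conditions of the theorem. The proofs below use only textbook algebra and no result of the papers just cited.

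\subsection{Organisation}
\begin{itemize}
\item Section~\ref{preliminaries} gives the definitions and restates (2) and (3) in the form in which we use them.
\item Section~\ref{necessity} proves that the conditions of Theorem~\ref{main} are necessary.
\item Section~\ref{sufficiency} proves that they are sufficient, and then proves Theorem~\ref{gldim}.
\end{itemize}

\section{Preliminaries}\label{preliminaries}

Throughout, $k$ is a commutative ring with $1\neq0$ and $\CC$ is an EI category. Modules are left modules. A group is \emph{$k^\times$-finite} if its order is finite and a unit of $k$. It is \emph{locally $k^\times$-finite} if this holds for each finitely generated subgroup.

\subsection{EI categories}
The hypotheses and conclusions of both theorems are unchanged on passing to a skeleton, so we take $\CC$ to be skeletal. A morphism is then invertible exactly when its source and target agree, and the objects are partially ordered by $x\le y\iff\CC(x,y)\neq\emptyset$. We write $G_x=\CC(x,x)$, with identity element $e_x$. A morphism is \emph{unfactorisable} if it is neither invertible nor a composite of two non-invertible morphisms. Composing with automorphisms preserves this property.

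\begin{defi}
The \emph{finite factorisation property} (FFP) requires each non-invertible morphism to be a finite composite of unfactorisable ones. The \emph{unique factorisation property} (UFP) requires that, whenever $\alpha_n\cdots\alpha_1=\alpha'_m\cdots\alpha'_1$ with all factors unfactorisable, we have $m=n$ and $\alpha'_ih_{i-1}=h_i\alpha_i$ for $1\le i\le n$, where $h_0,\dots,h_n$ are suitable isomorphisms and $h_0$, $h_n$ are identities.
\end{defi}

\begin{lemma}\label{first factor}
Assume the FFP. Then the UFP is equivalent to the following condition.
\begin{itemize}
\item[$(\ast)$] If $\beta\alpha=\beta'\alpha'$ with $\alpha,\alpha'$ unfactorisable, then $\alpha'=g\alpha$ and $\beta=\beta'g$ for some isomorphism $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume the UFP. If one of $\beta,\beta'$ is invertible, so is the other, and $g=\beta'^{-1}\beta$ works. Otherwise factor both into unfactorisable morphisms and take $g=h_1$.

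Conversely, assume $(\ast)$ and compare two factorisations by induction on $n$. If $n$ or $m$ is $1$, then both are. Otherwise $(\ast)$ gives $h_1$ with $\alpha_1'=h_1\alpha_1$ and $\alpha_n\cdots\alpha_2=\alpha'_m\cdots\alpha'_3(\alpha'_2h_1)$, and induction supplies the remaining $h_i$.
\end{proof}

The \emph{biset stabiliser} of a non-invertible morphism $\alpha\colon x\to y$ is
\[H_\alpha=\{(h,g)\in G_y\times G_x^{\mathrm{op}}\mid h\alpha g=\alpha\}.\]
The conditions in Theorem~\ref{main}\,(3) are:
\begin{itemize}
\item[$\Ad$] every $H_\alpha$ is locally $k^\times$-finite;
\item[$\Bd$] every first projection $\pr_1(H_\alpha)$ is $k^\times$-finite.
\end{itemize}
We work with one group at the source of $\alpha$ and one at its target:
\[S_\alpha=\{g\in G_x\mid\alpha g=\alpha\},\qquad T_\alpha=\{h\in G_y\mid h\alpha\in\alpha G_x\}.\]

\begin{lemma}\label{stabilisers}
Conditions $\Ad$ and $\Bd$ both hold if and only if, for all non-invertible $\alpha$, the group $S_\alpha$ is locally $k^\times$-finite and the group $T_\alpha$ is $k^\times$-finite.
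\end{lemma}

\begin{proof}
On $H_\alpha$, the map $\pr_1$ has image $T_\alpha$ and kernel isomorphic to $S_\alpha$. This gives the `only if' part. For the converse, let $H\le H_\alpha$ be finitely generated. The index of $H\cap\ker\pr_1$ in $H$ divides $|T_\alpha|$. This subgroup is therefore finitely generated, hence $k^\times$-finite, and so $H$ is $k^\times$-finite.
\end{proof}

\subsection{Category algebras}
The category algebra $\La=k\CC$ has the morphisms of $\CC$ as a $k$-basis. The product of two morphisms is their composite if this is defined, and zero otherwise. We identify a functor $M$ from $\CC$ to $k$-modules with the $\La$-module $\bigoplus_xM(x)$, where $M(x)=e_xM$, and consider only $\La$-modules of this form. The modules $\La e_x=k\CC(x,-)$ are projective generators. We call $\La$ \emph{hereditary} if submodules of projective modules are projective, or equivalently if every module has projective dimension $\pd M\le1$.

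The \emph{augmentation} $\eps\colon\La\to k$ takes the sum of the coefficients. It satisfies $\eps(ba)=\eps(b)\eps(a)$ for $a\in k\CC(x,y)$ and $b\in k\CC(y,z)$.

\begin{lemma}\label{invariant}
Let $H\le G$ be groups. If some $w\in kG$ with $\eps(w)=1$ is fixed by $H$ under left multiplication, or under right multiplication, then $H$ is $k^\times$-finite.
\end{lemma}

\begin{proof}
The coefficients of $w$ are constant on cosets of $H$, and its support is finite and non-empty. Thus $H$ is finite, and $1=\eps(w)$ is a multiple of $|H|$ in $k$.
\end{proof}

Recall also that $k\CC(y,z)\otimes_{kG_y}k\CC(x,y)$ is free over $k$ on the $G_y$-orbits of pairs $(\beta,\alpha)$. In particular,
\begin{equation}\label{tensor}
\beta\otimes\alpha=\beta'\otimes\alpha'\iff\alpha'=g\alpha\text{ and }\beta=\beta'g\text{ for some }g\in G_y.
\end{equation}

\section{Necessity}\label{necessity}

In this section $\La$ is hereditary. Let $F$ be a projective module, let $p_i\in F(x_i)$ be any family of elements, and put $P=\sum_i\La p_i$. As $P$ is projective, the surjection $\bigoplus_i\La e_{x_i}\to P$ has a section. Its components are $\La$-linear maps $f_i\colon P\to\La e_{x_i}$ with
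\begin{equation}\label{dual}
p=\sum_if_i(p)\,p_i\qquad(p\in P),
\end{equation}
the sum being finite. This is the usual dual basis, and we call $f_i$ the \emph{coordinate} belonging to $p_i$. If $p\in P(z)$, then $f_i(p)$ lies in $k\CC(x_i,z)$, so it vanishes unless $x_i\le z$.

\subsection{Automorphism groups and stabilisers}

\begin{prop}\label{groups}
Let $x$ be an object.
\begin{enumerate}
\item[(a)] The ring $kG_x$ is hereditary.
\item[(b)] For non-invertible $\alpha\colon x\to y$, the group $S_\alpha$ is locally $k^\times$-finite.
\item[(c)] For non-invertible $\alpha\colon x\to y$, the group $T_\alpha$ is $k^\times$-finite.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A free $kG_x$-module has the form $F(x)$, where $F$ is a direct sum of copies of $\La e_x$. Given a submodule $V\subseteq F(x)$, take its elements as the $p_i$. The coordinates restrict to maps $V\to kG_x$, and by \eqref{dual} these split the surjection $\bigoplus_ikG_x\to V$. So $V$ is projective.

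(b) Given $g_1,\dots,g_n\in S_\alpha$, take the single generator
\[p=(g_1-e_x,\dots,g_n-e_x)\in(\La e_x)^n,\]
with coordinate $f$, and put $w=e_x-f(p)\in kG_x$. Equation \eqref{dual} says that $wp=0$, that is, $wg_i=w$ for all $i$. Moreover $\alpha f(p)=f(\alpha p)=f(0)=0$, so $\eps(f(p))=0$ and $\eps(w)=1$. By Lemma~\ref{invariant}, $\langle g_1,\dots,g_n\rangle$ is $k^\times$-finite.

(c) In $\La e_x$ take the generators $\alpha$ and $g-e_x$ $(g\in G_x)$, with coordinates $f$ and $f_g$, and put $w=f(\alpha)\in kG_y$. Applying $\eps$ to
\[\alpha=w\alpha+\sum_gf_g(\alpha)(g-e_x)\]
gives $\eps(w)=1$. For $h\in T_\alpha$, write $h\alpha=\alpha g$ with $g\in G_x$. Then
\[hw-w=f(\alpha g-\alpha)=\alpha f(g-e_x)=0,\]
because $f(g-e_x)\in k\CC(y,x)=0$. Now apply Lemma~\ref{invariant}.
\end{proof}

\subsection{Unique factorisation}

\begin{prop}\label{unique}
Condition $(\ast)$ holds.
\end{prop}

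\begin{proof}
Let $\alpha\colon x\to y$ and $\alpha'\colon x\to y'$ be unfactorisable, with $\beta\alpha=\beta'\alpha'$. Take $P=\La\alpha+\La\alpha'\subseteq\La e_x$, with coordinates $f$ and $f'$.

Suppose that $y\neq y'$. By symmetry we may assume $y\not\le y'$. Then $f(\alpha')=0$, so $\beta f(\alpha)=\beta'f(\alpha')=0$ and $\eps(f(\alpha))=0$. On the other hand,
\[\alpha=f(\alpha)\alpha+f'(\alpha)\alpha',\qquad f(\alpha)\in kG_y,\quad f'(\alpha)\in k\CC(y',y).\]
Every morphism in the first summand is unfactorisable, and none in the second is. Hence $\alpha=f(\alpha)\alpha$ and $\eps(f(\alpha))=1$, a contradiction.

Thus $y=y'$, and we have a $\La$-linear map
\[r\colon P\to\La e_y\otimes_{kG_y}k\CC(x,y),\qquad r(p)=f(p)\otimes\alpha+f'(p)\otimes\alpha'.\]
For $p\in P(y)$ both coordinates lie in $kG_y$ and can be moved across the tensor sign, so $r(p)=e_y\otimes p$ by \eqref{dual}. Therefore
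\[\beta\otimes\alpha=r(\beta\alpha)=r(\beta'\alpha')=\beta'\otimes\alpha',\]
and \eqref{tensor} provides the required $g$.
\end{proof}

By Lemmas~\ref{first factor} and~\ref{stabilisers}, these two propositions prove the necessity direction of Theorem~\ref{main}.

\section{Sufficiency}\label{sufficiency}

In this section $\CC$ has the FFP and the UFP. Let $R$, $J$ and $U$ be the spans in $\La$ of the invertible, the non-invertible and the unfactorisable morphisms, respectively. Then $R=\bigoplus_xkG_x$, and $\La=R\oplus J$ as $R$-bimodules. An $R$-module $V$ is a family of $kG_x$-modules $V(x)$, and $X\otimes_RV=\bigoplus_xXe_x\otimes_{kG_x}V(x)$. The functor $\La\otimes_R-$ sends $kG_x$ to $\La e_x$, so it preserves projectives.

\subsection{The standard sequence}

\begin{lemma}\label{standard}
Every $\La$-module $M$ fits into an exact sequence of $\La$-modules
\[0\longrightarrow\La\otimes_RU\otimes_RM\xrightarrow{\ \partial\ }\La\otimes_RM\xrightarrow{\ \mu\ }M\longrightarrow0,\]
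where $\partial(a\otimes u\otimes m)=au\otimes m-a\otimes um$ and $\mu(a\otimes m)=am$. Consequently, if $U\otimes_RM$ is projective over $R$ and $\pd_\La(\La\otimes_RM)\le1$, then $\pd_\La M\le1$.
\end{lemma}

\begin{proof}
Multiplication $\La\otimes_RU\to J$ sends the basis elements $\beta\otimes\alpha$ to the non-invertible morphisms. It does so surjectively by the FFP, and injectively by $(\ast)$ and \eqref{tensor}. This identifies the domain of $\partial$ with the second summand of
\[\La\otimes_RM=(R\otimes_RM)\oplus(J\otimes_RM).\]
We may therefore define a $k$-linear endomorphism $\theta$ of $\La\otimes_RM$ to be zero on the first summand and to be $au\otimes m\mapsto a\otimes um$ on the second, for $a\in\La$ and $u\in U$.

If $\gamma$ is a composite of $n$ unfactorisable morphisms, then $\theta^{n+1}(\gamma\otimes m)=0$. So $1-\theta$ is bijective, with inverse $\sum_{i\ge0}\theta^i$. It restricts to the identity on the first summand and to $\partial$ on the second. Hence $\partial$ is injective and
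\[\La\otimes_RM=(R\otimes_RM)\oplus\im\partial.\]
Since $\mu$ maps $R\otimes_RM$ isomorphically to $M$ and kills $\im\partial$, the sequence is exact.

Under the hypotheses of the last assertion, the left term is projective. The long exact Ext sequence then gives $\pd_\La M\le1$.
\end{proof}

\subsection{The hereditary case}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
Assume (1)--(3), with (3) in the form of Lemma~\ref{stabilisers}. We verify the two hypotheses of Lemma~\ref{standard} for an arbitrary $\La$-module $M$.

The bimodule $U$ is a direct sum of bimodules $k[G_y\alpha G_x]$ with $\alpha\colon x\to y$ non-invertible. The group $G_y$ permutes the right $G_x$-orbits in $G_y\alpha G_x$ transitively, and the stabiliser of $\alpha G_x$ is $T_\alpha$. Thus
\[k[G_y\alpha G_x]\otimes_{kG_x}M(x)\cong kG_y\otimes_{kT_\alpha}\bigl(k[\alpha G_x]\otimes_{kG_x}M(x)\bigr).\]
As $k$ is a finite product of fields and $T_\alpha$ is $k^\times$-finite, Maschke's theorem shows that every $kT_\alpha$-module is projective. So the displayed $kG_y$-module is projective, and $U\otimes_RM$ is projective over $R$.

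As a right $R$-module, $\La$ is the direct sum of $R$ and modules $k[\alpha G_x]$ with $\alpha$ non-invertible. The functor $k[\alpha G_x]\otimes_{kG_x}-$ takes coinvariants under $S_\alpha$. It is the filtered colimit of the functors of coinvariants under the finitely generated subgroups of $S_\alpha$, and these are exact by averaging, since the subgroups are $k^\times$-finite. Hence $\La\otimes_R-$ is exact. By (1), $M$ has a projective resolution of length at most one over $R$. Applying $\La\otimes_R-$ to it gives $\pd_\La(\La\otimes_RM)\le1$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Higher global dimension}\label{bounded}
An $R$-module $K$ is an \emph{$n$-th kernel} if there is an exact sequence $0\to K\to P_n\to\dots\to P_1$ with all $P_i$ projective; for $n=0$ this is no restriction. The hypotheses of Theorem~\ref{gldim}, taken from \cite[Subsection~4.4]{LL}, are as follows.
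\begin{itemize}
\item[$(\mathrm{A}_N)$] $\Tor_1^R(\La,K)=0$ whenever $K$ is an $(N-1)$-st kernel.
\item[$(\mathrm{B}_N)$] If $0\to Q\to P\to K\to0$ is a projective resolution over $R$ of an $(N-1)$-st kernel, then the surjection $\La\otimes_RP\to\La\otimes_RK$ splits over $R$.
\item[$(\mathrm{BP})$] The left $R$-module $\La$ is projective.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{gldim}]
Let $K$ be the $(N-1)$-st syzygy in a projective resolution of a $\La$-module $M$, with $K=M$ if $N=1$. By $(\mathrm{BP})$, this resolution is also projective over $R$. So $K$ is an $(N-1)$-st kernel over $R$, and since $\pd_RM\le N$, it has a projective resolution $0\to Q\to P\to K\to0$ over $R$.

By $(\mathrm{A}_N)$ this sequence stays exact under $\La\otimes_R-$, so $\pd_\La(\La\otimes_RK)\le1$. By $(\mathrm{B}_N)$ and $(\mathrm{BP})$, the $R$-module $\La\otimes_RK$ is projective. So is $U\otimes_RK$, because $U$ is a direct summand of the $R$-bimodule $\La$, with complement spanned by the remaining morphisms. Lemma~\ref{standard} gives $\pd_\La K\le1$, and hence $\pd_\La M\le N$.
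\end{proof}

\begin{thebibliography}{9}

\bibitem{BC} B.~Bendiffalah and C.~Cibils, \emph{Hereditary is hereditary}, arXiv:math/0701386 (2007).

\bibitem{connell} I.~G.~Connell, \emph{On the group ring}, Canad. J. Math. \textbf{15} (1963), 650--685.

\bibitem{CB} W.~Crawley-Boevey, \emph{Lectures on representations of quivers}, lecture notes, Oxford, 1992.

\bibitem{CQ} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{dicks} W.~Dicks, \emph{Hereditary group rings}, J. London Math. Soc. (2) \textbf{20} (1979), 27--38.

\bibitem{LL} M.~Lackmann and L.~Li, \emph{Sufficient and necessary conditions for hereditarity of infinite category algebras}, arXiv:2004.08251 (2020).

\bibitem{li} L.~Li, \emph{A characterization of finite EI categories with hereditary category algebras}, J. Algebra \textbf{345} (2011), 213--241.

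\bibitem{wang} R.~Wang, \emph{Gorenstein triangular matrix rings and category algebras}, J. Pure Appl. Algebra \textbf{220} (2016), 666--682.

\end{thebibliography}

\end{document}
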